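\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\sh}{\mathsf h}
\newcommand{\sr}{\mathsf r}
\newcommand{\sA}{\mathsf A}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}
\newcommand{\sa}{\mathsf a}
\newcommand{\sn}{\mathsf n}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title[Shocks in the nonlinear Jeans-type instability]{Sharp long-wavelength domains and shock formation in the nonlinear Jeans-type instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Liu's quasilinear wave model of the Jeans instability near a homogeneous solution that blows up at time $t_m$. Liu and Liu--Shi showed, for strong convection $q$ and restricted parameters, that small perturbations follow this solution up to one future endpoint of null geodesics. They left the rest of the domain of influence uncharted. We remove these restrictions and show that the self-increasing singularity is reached in every direction of an explicit spherical cap. When the wave speed depends on $\pa_t\varrho$, we prove that compressive perturbations form a shock before $t_m$ in the directions outside the closed cap, in any dimension and without symmetry. For the parameters of the earlier works this locates the boundary of the long-wavelength domain to leading order. For Liu's parameters, such data of size $\eps$ have lifespan $t_m-\eps^{6/(1+3|q|)+o(1)}$, and an open dense set of perturbations breaks down before $t_m$.

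\medskip\noindent
\textbf{Keywords:} Jeans instability, ODE blowup, shock formation, lifespan, quasilinear wave equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$, $a\in\R$, $b>0$, $c<\frac32$, $k>0$, $0\le m^2\le k$, $q\in\R^n$, $\beta,\beta_0>0$ and $t_0\in\R$ be given, and let $K^{ij}(t,\varrho,\pa\varrho)$ be smooth. We consider solutions with $1+\varrho>0$ of
\begin{equation}\label{eq}
\begin{gathered}
\pa_t^2\varrho-g\Delta\varrho=\underbrace{b\varrho(1+\varrho)}_{\text{self-increasing}}\underbrace{-(a-1)\pa_t\varrho}_{\text{damping}}+\underbrace{c\frac{(\pa_t\varrho)^2}{1+\varrho}}_{\text{Riccati}}+\underbrace{g\,q\cdot\nabla\varrho}_{\text{convection}}-K^{ij}\pa_i\varrho\,\pa_j\varrho,\\
g=m^2\frac{(\pa_t\varrho)^2}{(1+\varrho)^2}+4(k-m^2)(1+\varrho),\qquad
(\varrho,\pa_t\varrho)|_{t=t_0}=(\beta+\psi,\beta_0+\psi_0),
\end{gathered}
\end{equation}
where $\psi$ and $\psi_0$ are supported in the closed unit ball.

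\begin{remark}[Origin]
Liu \cite{L} introduced \eqref{eq}, with $a=c=\frac43$ and $b=\frac23$, as a model for the density contrast equations of Peebles and Noh--Hwang. It is (Eq.1) of \cite{L}. Taking $e^t$ as the time gives (Eq.2) there, so our results apply to both forms.
\end{remark}

\begin{remark}[Main goals]
The main theorem of \cite{L} assumes $k=\frac14$, $3<|q|<100$ and a lower bound on $\beta_0$. It constructs the solution in a domain that reaches the null endpoint in the single direction $q/|q|$. Liu and Shi \cite{LS} obtain the same conclusion for $c=\frac43$, $1<a\le30$, $\frac13\le b\le\frac23$, $k=1$ and one value of $|q|\ge303$ fixed by $b$ and $m$, again with a lower bound on $\beta_0$. What happens beyond this domain is posed as a problem in \cite{L}, where shock formation is named as a possibility. We have three goals:
\begin{enumerate}
\item to remove the restrictions on the parameters;
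\item to enlarge the domain to its optimal size;
\item to prove that shocks form at its boundary.
\end{enumerate}
\end{remark}

\subsection{Reference ODE}
Let $f(t)$ solve \eqref{eq} with $\psi=\psi_0=0$, and let $g_f(t)$ be the corresponding value of $g$. By Lemma \ref{ode}, $f$ always blows up at a finite time $t_m$, and
\[
s=\int_{t_0}^t\sqrt{g_f}\,dt'
\]
maps $[t_0,t_m)$ onto $[0,\infty)$. We use $s$ as the time. The \emph{homogeneous domain} is $\mathcal H=\{|x|>1+s\}$. We measure the inhomogeneity by
\[
v=\ln\frac{1+\varrho}{1+f},\qquad J=(v,\pa_sv,\nabla v).
\]
The results involve the constants
\[
h=\Bigl(\frac{b}{m^2b+2(k-m^2)(3-2c)}\Bigr)^{1/2},\qquad \sigma=\Bigl(c-\frac54\Bigr)h,\qquad M=\Bigl(\frac74-c\Bigr)h>|\sigma|,
\]
and, for $p\in\R^n$ and unit vectors $\omega$, the growth rates
\[
\Lambda(p)=\sigma+\sqrt{\bigl|p-\tfrac q2\bigr|^2+\bigl(M^2-\tfrac{|q|^2}4\bigr)_+},\qquad \Lambda_\omega=\sigma-\tfrac12\,q\cdot\omega .
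\]
In \cite{L} one has $h=2$, $\sigma=\frac16$ and $M=\frac56$. Both \cite{L} and \cite{LS} have $|q|>2M$.

\subsection{Main Theorems}
We make one standing assumption.
\begin{enumerate}
\item[(K)] Written as functions of $(s,J)$, the $K^{ij}$ and their derivatives of each order are bounded for $s\ge0$ and $J$ in a fixed ball around $0$.
\end{enumerate}
Constant matrices satisfy (K). The statement in \cite{L} asks only for analyticity, but its proof needs the Fuchsian coefficients, which contain $K^{ij}$, to stay bounded up to the singular time. Theorem \ref{A} uses (K) only for derivatives in $J$.

Call $(p,\kappa,\lambda)$ \emph{admissible} if $\Lambda(p)<\kappa<\lambda$ and $|p|\le\lambda$. For $0<\eps\le1$ put $L=\ln(1/\eps)$.

\begin{theorem}[The long-wavelength domain]\label{A}
Let $N_0>\frac n2+1$ be an integer and let $\mathcal P$ be a compact set of admissible triples. There are $\eps_0,C>0$ with the following property. If $\|\psi\|_{H^{N_0+1}}+\|\psi_0\|_{H^{N_0}}\le\eps\le\eps_0$, then \eqref{eq} has a $C^2$ solution on $\mathcal K\cup\mathcal H$, where
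\[
\mathcal K=\bigcup_{(p,\kappa,\lambda)\in\mathcal P}\{s\ge0,\ \lambda s-p\cdot x<\ln(\eps_0/\eps)\}.
\]
It equals $f$ on $\mathcal H$, and in each of these half-spaces
\begin{equation}\label{est}
|J|+|\pa J|\le C\eps\,e^{\kappa s-p\cdot x}.
\end{equation}
Every $C^2$ solution on a slab $[t_0,T)\times\R^n$ agrees with it where both are defined.
\end{theorem}

\begin{corollary}\label{A1}
For data as in Theorem \ref{A}, each of the following holds once $\eps$ is small enough.
\begin{enumerate}
\item (Self-increasing singularities.) Let $\Sigma$ be a compact subset of the cap $\{\omega:q\cdot\omega>2\sigma\}$ and let $D,\eta>0$. The solution exists on all the sets $\{s-\omega\cdot x<D\}$, $\omega\in\Sigma$, and there $|J|\le C\eps e^{(\Lambda_\omega+\eta)s}$. As $t\to t_m$ in such a set,
\[
\varrho\sim\frac{2(3-2c)}{b\,(t_m-t)^2},\qquad \frac{\pa_t\varrho}{f'}\to1,\qquad\frac{\nabla\varrho}{1+f}\to0 .
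\]
\item (Almost blowup everywhere.) Let $\lambda>\sigma+\max\{M,|q|/2\}$. The solution exists on $\{s\le L/\lambda\}$, and $\sup|J|\to0$ on this set as $\eps\to0$.
\item (The explicit domain.) Let $|q|\ge2M$ and $\sn=|q|^2/4-\sigma^2$, and put
\[
\mathcal V=\{|x|\le s\}\cap\{|x+q/\sn|\le s+2\sigma/\sn\}.
\]
Let $\mathcal C$ be a compact subset of $\{s\ge0\}\setminus\mathcal V$. The solution exists on the dilate $L\mathcal C$, and $\sup_{L\mathcal C}|J|\to0$ as $\eps\to0$.
\end{enumerate}
\end{corollary}

We call a pair $(\psi,\psi_0)\in C^2\times C^1$ \emph{compressive at} a unit vector $\omega$ if, near $x=\omega$,
\[
\psi=(1-|x|)_+^{\nu}\Psi,\qquad\psi_0=(1-|x|)_+^{\nu-1}\Psi_0,\qquad \nu\sqrt{g_f(t_0)}\,\Psi(\omega)+\Psi_0(\omega)>0,
\]
with $\Psi,\Psi_0$ smooth and $\nu\ge2n+15$ an integer. For example, $\psi=\psi_0=(1-|x|^2)_+^\nu$ is compressive at every $\omega$. Let $\mathcal X$ be the closure of $C_c^\infty(B_1)^2$ in $H^{n+7}\times H^{n+6}$.

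\begin{theorem}[Shock formation]\label{B}
Let $m\ne0$, $\Lambda_\omega>0$ and $\eta>0$, and let $(\psi,\psi_0)$ be compressive at $\omega$. For every $0<\eps\le1$, problem \eqref{eq} with the perturbation $\eps(\psi,\psi_0)$ has a $C^2$ solution on a region $\mathcal U$, with a point $(s_*,x_*)\in\pa\mathcal U$, such that:
\begin{enumerate}
\item $|s_*-L/\Lambda_\omega|\le C\ln(2+L)$ and $|x_*-s_*\omega|\le C$, with $C$ independent of $\eps$;
\item $|J|\le\eta$ on $\mathcal U$, while $\pa_{|x|}^2\varrho\to+\infty$ along a sequence in $\mathcal U$ that tends to $(s_*,x_*)$;
\item every $C^2$ solution on a slab $[t_0,T)\times\R^n$ agrees with this one where both are defined, and hence $T<t_m$ and $s(T)\le s_*$.
\end{enumerate}
For fixed $\eps$, these conclusions persist when a sufficiently small element of $\mathcal X$ is added to the data.
\end{theorem}

\begin{corollary}\label{B1}
Let $m\neq0$.
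\begin{enumerate}
\item (Generic breakdown.) Suppose $2\sigma+|q|>0$, which always holds if $c>\frac54$. For $(\psi,\psi_0)$ in an open dense subset of $\mathcal X$, problem \eqref{eq} has no $C^2$ solution on $[t_0,t_m)\times\R^n$.
\item (Sharp lifespan.) Suppose $|q|\ge2M$. Let $(\psi,\psi_0)\in H^{N_0+1}\times H^{N_0}$ be compressive at $-q/|q|$, or at a sequence of directions converging to it. The lifespan $T_\eps$ of the $C^2$ solution with perturbation $\eps(\psi,\psi_0)$ satisfies, as $\eps\to0$,
\[
t_m-T_\eps=\eps^{\frac{h}{2\sigma+|q|}+o(1)},\qquad f(T_\eps)=\eps^{-\frac{2h}{2\sigma+|q|}+o(1)} .
\]
\item (Sharp domain.) Suppose $|q|\ge2M$. Then $\mathcal V$ is the future, for propagation speed one, of the set $\{\Lambda_\omega^{-1}(1,\omega):\Lambda_\omega>0\}$. If the data are compressive at such an $\omega$, then $\Lambda_\omega^{-1}(1,\omega)$ is the limit of the rescaled shock points $L^{-1}(s_*,x_*)$.
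\end{enumerate}
\end{corollary}

\begin{remark}[Comparison with earlier results]
For the parameters of \cite{L}, the self-increasing singularity is reached whenever $q\cdot\omega>\frac13$, and compressive data form shocks whenever $q\cdot\omega<\frac13$ and $m\ne0$. The lifespan exponent is $6/(1+3|q|)$.

Take $q=|q|e_1$ and the single triple $(q/2,\kappa,|q|/2)$ with $\kappa$ close to $\frac16$. It already gives the domain $s-x^1<\frac2{|q|}\ln(\eps_0/\eps)$. For the data size $e^{-153/\delta_0}$ of \cite{L} and small $\delta_0$, this width exceeds $3/\delta_0$, against about $1/\delta_0$ there. The estimate \eqref{est} also compares $\varrho$ and $f$ at the same time, without a shift.

The gradient estimates, here as in \cite{L}, concern $\nabla\varrho/(1+f)$. We obtain $\nabla\varrho\to0$ itself when $\Lambda_\omega<-h$.
\end{remark}

\begin{remark}[What is not proved]
Theorem \ref{B} does not cover $m=0$ or the threshold $\Lambda_\omega=0$. Data vanishing to infinite order on the sphere are reached only through its openness statement. We do not claim that $(s_*,x_*)$ is the earliest singularity. For $|q|<2M$ our upper and lower bounds on the lifespan do not match.
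\end{remark}

\subsection{Related works}
The reference ODE was analysed in \cite{L0}. From \cite{L} we borrow the use of an exponential spatial weight and the idea of modifying the equation outside a lens-shaped domain. Such weights are classical for convective instabilities \cite{Sa}. The multiplier in \S\ref{s3} is the usual one under the subcharacteristic condition \cite{W}. Speck \cite{Sp} proved stable ODE-type blowup for equations whose wave speed vanishes at the singularity; here the speed diverges.

The closest analogue of Theorem \ref{B} is due to Cicortas, Rodnianski and Sandine \cite{CRS}. They show, in radial symmetry, that self-similar Euler implosions are unstable to shocks. Their mechanism is an amplification along the sonic cone, which acts for instance on perturbations vanishing there to finite order with a given sign.

Shock formation without symmetry goes back to Alinhac \cite{Al} and Christodoulou \cite{Ch}; see also \cite{SHLW,SV,KWYY}. We use none of these theorems, but two of our ideas come from \cite{Al,Ch}. One is to unfold the singularity by a change of variables that depends on the solution. The other is to exploit the spacetime integral produced by the decreasing Jacobian. We implement them by an explicit contact transformation of Legendre type, for which the energy estimate loses no derivative.

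\subsection{Overviews, ideas and outlines}
\underline{Difficulty 1: the background is unstable.} In the time $s$, the linearized equation has asymptotically constant coefficients and growing modes (\S\ref{s2}). Conjugation by $e^{p\cdot x-\kappa s}$ makes it dissipative when $\kappa>\Lambda(p)$. Each admissible triple then yields a half-space of existence (\S\ref{s3}).

\underline{Difficulty 2: the shock appears after a long time.} We work in a layer of thickness $\ell$ behind the front $|x|=1+s$. There the equation is within $O(\sqrt\ell)$ of a Burgers equation with diffraction, whose nonlinearity grows like $e^{\Lambda_\omega s}$. The shock time is logarithmic in $\eps\ell$, so we can afford to lose powers of it.

\underline{Difficulty 3: estimates up to the shock.} A contact transformation removes the Burgers term. The new equation is fully nonlinear and degenerates where the Jacobian $\mu$ vanishes. Since $\mu$ decreases, one spacetime estimate controls all first derivatives uniformly as $\mu\to0$ (\S\ref{s4}).

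The main results are proved in \S\ref{s5}. Appendix \ref{app} states the local theory that we quote.

\subsection{Notations}
Subscripts $s,X,Y,y$ denote derivatives, and $\pa$ is the full gradient in the coordinates in use. We write $F_1\asymp F_2$ if $F_1/F_2$ lies between positive constants, and we put $R=1+s$. Constants never depend on $\eps$. In \S\ref{s4} they do not depend on $\ell$ or $T$ either.

\section{Time transformation and analysis of the reference equation}\label{s2}

Put $U=\ln(1+f)$, $\sh=dU/ds$ and $\sr=e^U/g_f$.

\begin{lemma}\label{ode}
The solution $f$ is increasing and blows up at a time $t_m<\infty$, with
\[
1+f\sim\frac{2(3-2c)}{b\,(t_m-t)^2},\qquad U=hs+O(1).
\]
The functions $\sh$, $\sr$, $g_f^{-1/2}$ have bounded $s$-derivatives of each order, and $\sh\asymp\sr\asymp1$. For some $\gamma_0>0$,
\[
|\sh-h|+|b\sr-(M^2-\sigma^2)|+|\sr_s|+g_f^{-1/2}\le Ce^{-\gamma_0s}.
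\]
\end{lemma}

\begin{proof}
The ODE reads $U''+(a-1)U'=b(e^U-1)+(c-1)U'^2$. While $U'>0$, regard $z=U'e^{-U/2}$ as a function of $U\ge\ln(1+\beta)>0$. Then
\[
\frac{dz}{dU}=\frac{b(1-e^{-U})}{z}-\Bigl(\frac32-c\Bigr)z-(a-1)e^{-U/2}.
\]
The right side is positive for small $z$ and negative for large $z$, uniformly in $U$. So $z$ exists for all $U$ and stays in a compact subset of $(0,\infty)$. Therefore
\[
\frac{d(z^2)}{dU}=2b-(3-2c)z^2+O(e^{-U/2}),
\]
and $z^2\to2b/(3-2c)$ exponentially fast in $U$. Integrating $dt/dU=e^{-U/2}/z$ gives $t_m<\infty$ and the asymptotics of $f$.

We have $\sr=(m^2z^2+4(k-m^2))^{-1}$, $\sh=z\sqrt\sr$ and $g_f^{-1/2}=\sqrt\sr\,e^{-U/2}$. Also $M^2-\sigma^2=(\frac32-c)h^2$. These give the stated limits and $U=hs+O(1)$. Finally, $(z,e^{-U/2})$ solves a smooth autonomous system in $s$ and stays in a compact set. This bounds all derivatives.
\end{proof}

\begin{lemma}\label{red}
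Equation \eqref{eq} is equivalent to
\begin{equation}\label{veq}
Pv:=v_{ss}-\Delta v-2\sigma_1v_s-q\cdot\nabla v-b\sr v=(G-1)\Delta v+Q,
\end{equation}
where $2\sigma_1=(2c-\frac52)\sh+\sr_s/(2\sr)-(a-1)g_f^{-1/2}=2\sigma+O(e^{-\gamma_0s})$ and
\begin{align*}
G(s,J)&=m^2(\sh+v_s)^2+4(k-m^2)\sr e^v,\\
Q(s,J)&=(G-1)q\cdot\nabla v+G|\nabla v|^2+b\sr(e^v-1-v)+(c-1)v_s^2-\sr e^vK^{ij}\pa_iv\,\pa_jv .
\end{align*}
Moreover, $G(s,0)=1$ and $Q$ vanishes to second order at $J=0$.
\end{lemma}

\begin{proof}
The function $u=\ln(1+\varrho)=U+v$ solves
\[
u_{tt}+(a-1)u_t-g(\Delta u+|\nabla u|^2+q\cdot\nabla u)=b(e^u-1)+(c-1)u_t^2-e^uK^{ij}\pa_iu\,\pa_ju.
\]
Subtract the equation for $U$ and divide by $g_f$. Then use $u_t=\sqrt{g_f}(\sh+v_s)$, $g=g_fG$ and $v_{tt}=g_f\bigl(v_{ss}+\frac12(\sh-\sr_s/\sr)v_s\bigr)$.
\end{proof}

The data for $v$ are
\begin{equation}\label{data}
v|_{s=0}=\ln\Bigl(1+\frac{\psi}{1+\beta}\Bigr),\qquad
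v_s|_{s=0}=\frac1{\sqrt{g_f(t_0)}}\Bigl(\frac{\beta_0+\psi_0}{1+\beta+\psi}-\frac{\beta_0}{1+\beta}\Bigr).
\end{equation}

\section{Weighted estimates for a truncated equation}\label{s3}

Let $\mathcal P$ be as in Theorem \ref{A}. Choose $\gamma\in(0,\gamma_0]$ with $\gamma\le\lambda-\kappa$ on $\mathcal P$. Take a smooth $\chi_1:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For a triple in $\mathcal P$ set
\[
\chi=\chi_1\bigl(\lambda s-p\cdot x-\lambda-\ln(\eps_0/\eps)\bigr).
\]
Write $Q=Q_1(s,J)\cdot J$ with $Q_1(s,0)=0$, and consider
\begin{equation}\label{trunc}
Pv=(\tilde G-1)\Delta v+Q_1(s,\chi J)\cdot J,\qquad\tilde G=G(s,\chi J).
\end{equation}
This coincides with \eqref{veq} where $\chi=1$.

\begin{proposition}\label{glob}
If $\eps_0$ is small, then \eqref{trunc} with data \eqref{data} has a $C^2$ solution for all $s\ge0$, and \eqref{est} holds everywhere. The constants are uniform on $\mathcal P$.
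\end{proposition}

\begin{proof}
Put $w=e^{p\cdot x-\kappa s}v$. Then $J=e^{\kappa s-p\cdot x}\mathsf J$ with $\mathsf J=(w,w_s+\kappa w,\nabla w-pw)$. Define
\[
\kappa_1=\kappa-\sigma,\qquad V=\frac{p-q/2}{\kappa_1},\qquad m_1=\kappa_1^2-\Bigl|p-\frac q2\Bigr|^2-M^2+\frac{|q|^2}4 .
\]
The condition $\kappa>\Lambda(p)$ gives $\kappa_1>0$, $|V|<1$ and $m_1>0$, uniformly on $\mathcal P$. With $D_V=\pa_s+V\cdot\nabla$, equation \eqref{trunc} becomes
\begin{equation}\label{weq}
w_{ss}-\tilde G\Delta w+2\kappa_1D_Vw+m_1w=\bigl(B_0(s)+B_1(s,\chi J)\bigr)\cdot\mathsf J .
\end{equation}
Here $|B_0|\le Ce^{-\gamma s}$ by Lemma \ref{ode}, and $B_1(s,0)=0$. For $w_\alpha=\nabla^\alpha w$ let
\[
E(s)=\sum_{|\alpha|\le N_0}\int\bigl((\pa_sw_\alpha)^2+\tilde G|\nabla w_\alpha|^2+m_1w_\alpha^2+2\pa_sw_\alpha\,V\cdot\nabla w_\alpha\bigr)dx .
\]
While $\tilde G$ is close to $1$ we have $E\asymp\|w\|_{H^{N_0+1}}^2+\|w_s\|_{H^{N_0}}^2$. Since the data are supported in the unit ball, $E(0)\le C_0\eps^2$.

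Suppose $E\le B^2\eps^2$ on some interval, where $B\eps_0$ is small. The function $\chi e^{\kappa s-p\cdot x}$ and each of its derivatives is bounded by $C(\eps_0/\eps)e^{-\gamma s}$. We use Sobolev's inequality, and \eqref{weq} to bound $w_{ss}$. This gives
\[
\|\chi J\|_{H^{N_0}}+\|\pa(\chi J)\|_{L^\infty}\le CB\eps_0e^{-\gamma s}.
\]
By the standard product and commutator estimates, the right side of \eqref{weq} in $H^{N_0}$ and the terms $[\nabla^\alpha,\tilde G]\Delta w$ in $L^2$ are then at most $Ce^{-\gamma s}E^{1/2}$.

Apply $\nabla^\alpha$ to \eqref{weq}, multiply by $2D_Vw_\alpha$ and integrate by parts. We obtain
\[
E'+4\kappa_1\sum_\alpha\|D_Vw_\alpha\|_{L^2}^2\le C_1e^{-\gamma s}E,
\]
with $C_1$ independent of $B$. Hence $E\le C_0e^{C_1/\gamma}\eps^2$. Choose $B^2=2C_0e^{C_1/\gamma}$ and then $\eps_0$ small. The bootstrap closes, and (L2) of Appendix \ref{app} gives global existence. Sobolev's inequality and \eqref{weq} give \eqref{est}.
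\end{proof}

\section{Degenerate hyperbolic formulation near the wave front}\label{s4}

Throughout this section the hypotheses of Theorem \ref{B} hold. We put
\[
N=n+4,\qquad \ell=\ell_0(1+L)^{-16},\qquad\delta=\ell^{1/4},
\]
where $\ell_0$ is a small constant independent of $\eps$. The perturbation is $\eps(\psi,\psi_0)$ plus any element of $\mathcal X$ of norm at most $\eps\ell^{2\nu}$.

\subsection{Rescaled variables}
Introduce coordinates $X\in\R$ and $y\in\omega^\perp\cong\R^{n-1}$ by
\[
x=(1+s-\ell X)\bigl(\sqrt{1-\ell|y|^2}\,\omega+\sqrt\ell\,y\bigr).
\]
For $n=1$ the variable $y$ is absent. Write $v=\ell^2\sA(s)W(s,X,y)$, where
\begin{gather*}
\sA=\nu(\nu-1)\eps\ell^{\nu-2}\sa(s),\qquad
\sa(s)=\sa(0)R^{-\frac{n-1}2}\exp\int_0^s\Bigl(\sigma_1-\frac{q\cdot\omega}2\Bigr),\\
\sa(0)=\frac1{2(1+\beta)}\Bigl(\Psi(\omega)+\frac{\Psi_0(\omega)}{\nu\sqrt{g_f(t_0)}}\Bigr)>0 .
\end{gather*}
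Take a smooth nondecreasing $\chi_0$ with $\chi_0=0$ for $s\le\frac12$ and $\chi_0=1$ for $s\ge1$. Set
\[
\theta(s)=m^2\int_0^s\chi_0\,\sh\sA\,ds'.
\]
Since $m\neq0$ and $\Lambda_\omega>0$, Lemma \ref{ode} gives
\begin{equation}\label{amp}
\sA\asymp\eps\ell^{\nu-2}R^{-\frac{n-1}2}e^{\Lambda_\omega s},\qquad
\theta\asymp\sA\ \text{ for }s\ge2,\qquad \sA+\theta\le C\ell\ \text{ for }s\le2 .
\end{equation}
Each derivative of $\sA$ and of $\theta$ is $O(\sA)$. We work only where $\theta\le5$. There $\sA\le C$ and $R\le S:=C(1+L+\ln(1/\ell))$. As $S\le C(1+L)\ln(1/\ell_0)$, we have
\begin{equation}\label{small}
\delta S^4\to0\quad\text{as }\ell_0\to0,\text{ uniformly in }\eps .
\end{equation}

In the new coordinates, $\pa_s$ becomes $\pa_s+\ell^{-1}\pa_X$ and $\pa_{|x|}=-\ell^{-1}\pa_X$. The Laplacian of the unit sphere is $\ell^{-1}\Delta_y-y^iy^j\pa_i\pa_j-(n-1)y\cdot\nabla_y$. Insert these into \eqref{veq} and divide by $\ell\sA$. The coefficient of $W_X$ is
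\[
2\sA'/\sA+(n-1)/R-2\sigma_1+q\cdot\omega+O(\sqrt\ell)=O(\sqrt\ell).
\]
Moreover, $G-1=2m^2\sh\,\ell\sA W_X+O(\ell^2\sA)$ and $Q=O(\ell^2\sA^2)$. Thus \eqref{veq} becomes
\begin{equation}\label{Weq}
2W_{sX}-R^{-2}\Delta_yW-2\theta'W_XW_{XX}+\sqrt\ell\,(e^{ij}W_{ij}+e)=0 .
\end{equation}
From here on, $i,j$ run over all $n+1$ coordinates. The functions $e^{ij}$ and $e$ of $(s,X,y,W,\pa W)$ are smooth. By Lemma \ref{ode} and (K), they and their derivatives are bounded uniformly in $\eps$ and $\ell$, as long as $\theta\le5$ and $(X,y,W,\pa W)$ is bounded. The term $(1-\chi_0)\sA W_XW_{XX}$ has been absorbed in them by \eqref{amp}.

\subsection{The initial layer}
Put $Z_0(X)=X_+^\nu/(\nu(\nu-1))$ and
\begin{gather*}
\mathcal U_0=\{0\le s\le\tfrac12,\ \omega\cdot x>1-10^3\ell+(1+\ell)s\},\\
\Pi=\{\tfrac14\le s\le\tfrac12,\ -1\le X\le4,\ |y|\le23\}\subset\mathcal U_0 .
\end{gather*}

\begin{lemma}\label{init}
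For small $\ell_0$, the Cauchy problem has a solution of class $H^{N+3}$ on $\mathcal U_0$. It vanishes on $\mathcal H$, satisfies $|J|\le C\ell^2$, and obeys
\[
\|W-Z_0\|_{H^{N+1}(\Pi)}\le C\sqrt\ell
\]
in the coordinates $(s,X,y)$.
\end{lemma}

\begin{proof}
\emph{The linear solution.} Let $v^1$ solve $Pv^1=0$, with the data obtained by linearizing \eqref{data} and cutting off to a fixed neighbourhood of $\omega$. We use the progressing wave expansion \cite[Ch.~VI, \S4]{CH}. For $\varphi_\pm=1\pm s-|x|$ and smooth $F$,
\begin{gather*}
P\bigl(F(\varphi_\pm)_+^j\bigr)=j(\varphi_\pm)_+^{j-1}\mathcal T_\pm F+(\varphi_\pm)_+^jPF,\\
\mathcal T_\pm=\pm2(\pa_s-\sigma_1)+2\pa_{|x|}+\frac{n-1}{|x|}+\frac{q\cdot x}{|x|}.
\end{gather*}
On $0\le s\le\frac12$, solve $\mathcal T_\pm F_0^\pm=0$ and $(\nu+j)\mathcal T_\pm F_j^\pm=-PF_{j-1}^\pm$. Choose the initial values successively so that $\sum_\pm\sum_{j\le j_0}F_j^\pm(\varphi_\pm)_+^{\nu+j}$ matches the Cauchy data order by order. The first step gives
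\[
F_0^++F_0^-=\frac{\Psi}{1+\beta},\qquad \nu(F_0^+-F_0^-)=\frac{\Psi_0}{(1+\beta)\sqrt{g_f(t_0)}}\qquad\text{at }(0,\omega).
\]
Hence $F_0^+(s,R\omega)=\sa(s)$.

For $j_0$ large, the energy estimate shows that the remainder is $C^{\nu+N+2}$. It vanishes for $|x|\ge1+s$. The terms with $\varphi_-$ vanish on $\Pi$. On $\Pi$ we have $\varphi_+=\ell X$ and $x-R\omega=O(\sqrt\ell)$. Therefore
\[
\eps v^1/(\ell^2\sA)=Z_0+O(\sqrt\ell)\qquad\text{in }C^{N+1}(\Pi).
\]

\emph{The nonlinear correction.} Multiply the perturbation by $\chi_1\bigl((1-\omega\cdot x)/\ell-10^3\bigr)$. This does not change it on $\mathcal U_0\cap\{s=0\}$. The result is supported in a set of volume $O(\ell^{(n+1)/2})$. Its norm in $H^{N+3}\times H^{N+2}$ is at most $\eps_1:=C\eps\ell^{\nu-N-3+(n+1)/4}$. So the solution $v$ with these data exists on $[0,\frac12]\times\R^n$ and has size $O(\eps_1)$ in the same norm. In particular $|J|\le C\ell^2$.

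Let $\tilde v^1$ be the linear solution whose data are those of $v^1$ times this cutoff. It equals $v^1$ on $\mathcal U_0$. The right side of \eqref{veq} is quadratic, and so is the error in linearizing \eqref{data}. The linear energy estimate, together with the equation for time derivatives, gives
\[
\|v-\eps\tilde v^1\|_{H^{N+1}([0,1/2]\times\R^n)}\le C(\eps_1^2+\eps\ell^{2\nu-N-3})\le C\eps\ell^{2\nu-2N-6+(n+1)/2}.
\]
Passing to $(s,X,y)$ costs at most the volume factor $C\ell^{-(n+1)/4}$. Also $\ell^2\sA\asymp\eps\ell^\nu$ on $\Pi$. Since $\nu\ge2N+7$, the contribution to $W$ is $O(\ell)$.
\end{proof}

\subsection{The contact transformation}
Given $Z(s,Y,y)$, define
\begin{equation}\label{leg}
X=Y-\theta Z_Y,\qquad W=Z-\tfrac12\theta Z_Y^2,\qquad\mu=\frac{\pa X}{\pa Y}=1-\theta Z_{YY}.
\end{equation}
This is the identity for $s\le\frac12$. Indices $A,B$ run over $s$ and the components of $y$.

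\begin{lemma}\label{contact}
Let $Z\in C^4$, and let $\mu>0$ on a domain whose $Y$-sections are intervals. Then \eqref{leg} defines a function $W(s,X,y)$, and
\begin{equation}\label{first}
W_X=Z_Y,\qquad \nabla_yW=\nabla_yZ,\qquad W_s=Z_s+\tfrac12\theta'Z_Y^2,\qquad W_{XX}=Z_{YY}/\mu .
\end{equation}
It solves \eqref{Weq} if and only if
\begin{equation}\label{Zeq}
\mathcal F:=2Z_{sY}-R^{-2}\bigl(\mu\Delta_yZ+\theta|\nabla_yZ_Y|^2\bigr)+\sqrt\ell\,\mathcal E=0 .
\end{equation}
Here $\mathcal E$ is a smooth function of $(s,Y,y,Z,\pa Z,\pa^2Z)$, with uniform bounds on bounded sets of $(Y,y,Z,\pa Z,\pa^2Z)$. It contains the derivatives $Z_{AB}$ only through $\mu e^{AB}Z_{AB}$. On a solution, the symmetric tensor $\sH^{ij}=\pa\mathcal F/\pa Z_{ij}$ is $\mu$ times the principal symbol of \eqref{Weq}.
\end{lemma}

\begin{proof}
The map $Y\mapsto X$ is increasing, so $(s,X,y)$ are coordinates. From \eqref{leg},
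\[
dW-Z_Y\,dX=(Z_s+\tfrac12\theta'Z_Y^2)\,ds+\nabla_yZ\cdot dy .
\]
Also $\mu\pa_X=\pa_Y$ and $\mu\,\pa_A|_X=\mu\,\pa_A|_Y+\pa_A(\theta Z_Y)\pa_Y$. This gives \eqref{first} and
\[
\mu W_{sX}=Z_{sY}+\theta'Z_YZ_{YY},\qquad\mu\Delta_yW=\mu\Delta_yZ+\theta|\nabla_yZ_Y|^2 .
\]
In general, $\mu W_{ij}$ is a polynomial in $\pa Z$ and $\pa^2Z$. The derivative $Z_{AB}$ occurs only in $\mu W_{AB}$, as the term $\mu Z_{AB}$. Multiplying \eqref{Weq} by $\mu$ gives \eqref{Zeq}.

For the last claim, vary $Z$ by a function $\phi$ that vanishes to second order at a point. The first variation of $W$ at fixed $(s,X,y)$ is
\[
(\phi-\theta Z_Y\phi_Y)-W_X(-\theta\phi_Y)=\phi .
\]
The Hessian of $\phi$ at that point is a tensor. The variation of the factor $\mu$ multiplies the left side of \eqref{Weq}, which is zero. The claim follows.
\end{proof}

\subsection{The energy estimate}
For $-1\le T\le3$ define
\[
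\tau=Y+\theta(s)-\frac1R+\frac{|y|^2}{100},\qquad\Omega_T=\{s>\tfrac14,\ Y>-1,\ \tau<T\}.
\]
On $\Omega_3$ we have $Y<4$, $\theta<5$, $|y|^2<500$, $|\nabla_y\tau|^2\le\frac15$ and $R^{-2}\le\tau_s\le C$. Put
\[
\zeta=Z-Z_0(Y),\qquad\mu_0=1-\theta Y_+^{\nu-2}.
\]
Call a solution $Z$ of \eqref{Zeq} on $\Omega_T$ \emph{controlled} if the following hold:
\begin{itemize}
\item $\pa_\tau^iZ$ is continuous in $\tau<T$ with values in $H^{N+2-i}$, for $0\le i\le N+2$;
\item $Z$ equals the function $W$ of Lemma \ref{init} for $s\le\frac12$, and $Z=0$ for $Y\le0$;
\item $\mu>0$ and $\|\zeta\|_{H^{N+1}(\Omega_T)}\le\delta$.
\end{itemize}

We have $\tau_Y=1$ and $|\pa\tau|\le C$. So each point of $\Omega_T$ with $Y\ge0$ is the vertex of a fixed finite cone contained in $\Omega_T$, pointing towards smaller $Y$ and larger $s$. Sobolev's inequality therefore holds with a uniform constant. Since $N=n+4$, a controlled solution satisfies
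\begin{equation}\label{sob}
\|\zeta\|_{C^{\lfloor N/2\rfloor+2}(\Omega_T)}\le C\delta,\qquad \lfloor N/2\rfloor+2\ge4 .
\end{equation}

\begin{lemma}\label{lin}
Let $Z$ be controlled and $\mathcal L=\sH^{ij}\pa_i\pa_j$. For small $\ell_0$, the tensor $\sH$ is Lorentzian and $\sH(d\tau,d\tau)\ge R^{-2}$. Let $4\le\Gamma\le\delta^{-2}$, and let $\phi\in H^2(\Omega_T)$ vanish for $Y\le0$ and for $s\le\frac13$. Then
\begin{equation}\label{key}
\int_{\Omega_T}e^{-\Gamma\tau}R^{-2}|\pa\phi|^2\le\frac C\Gamma\int_{\Omega_T}e^{-\Gamma\tau}R^2|\mathcal L\phi|^2 ,
\end{equation}
where $C$ is independent of $\Gamma$ and of $\inf\mu$.
\end{lemma}

\begin{proof}
\underline{(1) The symbol.} Let $\sH_0$ be the symbol of $2\pa_s\pa_Y-R^{-2}\mu_0\Delta_y$. By \eqref{Zeq} and \eqref{sob}, both $\sH-\sH_0$ and $\mu-\mu_0$ are $O(\delta)$ in $C^1$. In particular $\mu\le\frac54$ and $\mu_0\ge-C\delta$. For a covector $\xi$ put
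\[
\tilde\xi=\sH^{YA}\xi_A+\tfrac12\sH^{YY}\xi_Y=\xi_s+O(\delta)|\xi|,\qquad\bar\xi=\sqrt\mu\,R^{-1}\xi_y .
\]
By Lemma \ref{contact}, every component $\sH^{AB}$ carries the factor $\mu$. Hence
\begin{align*}
\sH(\xi,\xi)&=2\xi_Y\tilde\xi-|\bar\xi|^2+\mu\,O(\delta)|\xi|^2\\
&=2\xi_Y\tilde\xi-|\bar\xi|^2+O(\delta S^2)\bigl(\xi_Y^2+\tilde\xi^2+|\bar\xi|^2\bigr).
\end{align*}
So $\sH$ is Lorentzian by \eqref{small}.

In the components $(\tilde\xi,\xi_Y,\bar\xi)$, we have $d\tau=(\tau_s+O(\delta),1,\bar\tau)$ with $|\bar\tau|^2\le R^{-2}/4$. This gives $\sH(d\tau,d\tau)\ge R^{-2}$. The covector $\vartheta=ds+dY$ has components $(1+O(\delta),1,0)$. Consider
\[
\mathcal Q(\xi)=2\sH(d\tau,\xi)\sH(\vartheta,\xi)-\sH(d\tau,\vartheta)\sH(\xi,\xi).
\]
Up to an error $O(\delta S^2)(\xi_Y^2+\tilde\xi^2+|\bar\xi|^2)$, it equals
\[
2\tau_s\xi_Y^2+2\tilde\xi^2+(1+\tau_s)|\bar\xi|^2-2(\bar\tau\cdot\bar\xi)(\xi_Y+\tilde\xi)\ \ge\ R^{-2}\xi_Y^2+\tilde\xi^2+\tfrac12|\bar\xi|^2 .
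\]
By \eqref{small},
\begin{equation}\label{Q}
\mathcal Q(\xi)\ge\tfrac14R^{-2}\bigl(\tilde\xi^2+\xi_Y^2+\mu|\xi_y|^2\bigr).
\end{equation}

\underline{(2) The energy identity.} Let $\sT^i=\sH^{ij}\vartheta_j$ and $\xi=d\phi$, and put $\mathcal J^i=2(\sT\phi)\sH^{ij}\xi_j-\sT^i\sH(\xi,\xi)$. Then $\mathcal J^i\pa_i\tau=\mathcal Q(\xi)$ and $\pa_i\mathcal J^i=2\sT\phi\,\mathcal L\phi+\mathcal R$, where
\[
\mathcal R=2(\sT\phi)(\pa_i\sH^{ij})\xi_j+2(\pa_i\sT^l)\xi_l\sH^{ij}\xi_j-(\pa_i\sT^i)\sH(\xi,\xi)-(\sT\sH^{ij})\xi_i\xi_j .
\]
For $\sH_0$ the vector field is $\pa_s+\pa_Y$, and only the last term survives. Since $\theta'\ge0$ and $Y<4\le\nu-2$,
\[
(\pa_s+\pa_Y)\mu_0\le-(\nu-2)\theta Y_+^{\nu-3}\le-(1-\mu_0).
\]
Therefore
\[
\mathcal R\le(\pa_s+\pa_Y)(R^{-2}\mu_0)\,|\xi_y|^2+C\delta|\xi|^2\le-R^{-2}(1-\mu_0)|\xi_y|^2+C\delta|\xi|^2 .
\]
This term supplies the control of $\xi_y$ that \eqref{Q} loses as $\mu\to0$. Indeed $\mu+(1-\mu_0)\ge\frac12$, so \eqref{Q} and \eqref{small} give
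\[
\Gamma\mathcal Q-\mathcal R\ge\mathcal D:=\tfrac18R^{-2}\bigl(\Gamma\tilde\xi^2+\Gamma\xi_Y^2+|\xi_y|^2\bigr).
\]

\underline{(3) Integration.} Integrate $\pa_i(e^{-\Gamma\tau}\mathcal J^i)$ over $\Omega_T$. The flux through $\{\tau=T\}$ is nonnegative by \eqref{Q}, and the other boundary terms vanish. Thus
\[
\int_{\Omega_T} e^{-\Gamma\tau}\mathcal D\le2\int_{\Omega_T} e^{-\Gamma\tau}|\sT\phi||\mathcal L\phi|.
\]
We have $\sT\phi=\tilde\xi+\xi_Y+O(\delta)|\xi|$ and $\Gamma\delta^2\le1$. So $|\sT\phi|^2\le C\Gamma^{-1}R^2\mathcal D$. The Cauchy--Schwarz inequality and $R^{-2}|\xi|^2\le C\mathcal D$ now give \eqref{key}.
\end{proof}

\begin{proposition}\label{boot}
For small $\ell_0$, every controlled solution satisfies $\|\zeta\|_{H^{N+1}(\Omega_T)}\le\delta/2$.
\end{proposition}

\begin{proof}
We may work on $\Omega_{T'}$ with $T'<T$ and let $T'\to T$ at the end. Equation \eqref{Zeq} reads
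\[
2\zeta_{sY}-R^{-2}\mu_0\Delta_y\zeta+\mathcal N=0,\qquad
\mathcal N=R^{-2}\theta\bigl(\zeta_{YY}\Delta_y\zeta-|\nabla_y\zeta_Y|^2\bigr)+\sqrt\ell\,\mathcal E .
\]
Apply $\pa^\alpha$ with $|\alpha|\le N$, and collect in $\mathcal L\pa^\alpha\zeta$ the terms of top order. The derivatives of $R^{-2}\mu_0$ are $O(R^{-2})$. Hence
\[
|\mathcal L\pa^\alpha\zeta|\le CR^{-2}\sum_{|\alpha'|\le N}|\pa\pa^{\alpha'}\zeta|+|\mathcal N_\alpha|,\qquad
\mathcal N_\alpha=\pa^\alpha\mathcal N-\frac{\pa\mathcal N}{\pa\zeta_{ij}}\,\pa_i\pa_j\pa^\alpha\zeta .
\]
The expression $\mathcal N_\alpha$ contains at most $N+1$ derivatives of $\zeta$. In each of its terms, at most one factor has more than $\lfloor N/2\rfloor+2$ derivatives. Also $Z_0\in C^{N+2}$, and $\Omega_3$ has volume $O(S)$. By \eqref{sob},
\[
\|\mathcal N_\alpha\|_{L^2}\le C(\delta^2+\sqrt{\ell S})\le C\sqrt{\ell S}.
\]

Let $\chi_2(s)$ be smooth, equal to $0$ for $s\le\frac13$ and to $1$ for $s\ge\frac12$. Apply \eqref{key} to $\phi=\chi_2\pa^\alpha\zeta$. The terms caused by $\chi_2$ are supported in $\Pi$, and they are $O(\sqrt\ell)$ in $L^2$ by Lemma \ref{init}. Put
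\[
I=\sum_{|\alpha|\le N}\int e^{-\Gamma\tau}R^{-2}|\pa\pa^\alpha\zeta|^2 .
\]
Since $|\tau|\le3$, we obtain $I\le C\Gamma^{-1}I+C_\Gamma S^3\ell$. Fix $\Gamma\ge\max\{4,2C\}$, and then take $\ell_0$ small. Thus $I\le CS^3\ell$.

The $L^2$ norm of $\zeta$ itself is bounded by integrating $\zeta_Y$ from $Y=0$. Therefore $\|\zeta\|_{H^{N+1}}^2\le CS^5\ell=CS^5\delta^4$. By \eqref{small}, this is at most $\delta^2/4$.
\end{proof}

\section{Proofs of the Main Theorems}\label{s5}

\subsection{The proof of Theorem \ref{A}}
Put $\hat s=s+1-e^{-\gamma s}$. For a triple in $\mathcal P$ let
\[
\hat{\mathcal K}=\{s\ge0,\ \lambda\hat s-p\cdot x<\lambda+\ln(\eps_0/\eps)\}.
\]
This set contains the half-space of the theorem, and $\chi=1$ on it. So the solution from Proposition \ref{glob} solves \eqref{veq} on $\hat{\mathcal K}$. There $|J|\le C\eps_0e^{-\gamma s}$, and hence $\sqrt G\le d\hat s/ds$ if $\eps_0$ is small.

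Since $|p|\le\lambda$, the backward cone $\{s\ge0,\ |x-x_1|\le\hat s_1-\hat s\}$ from any point $(s_1,x_1)\in\hat{\mathcal K}$ lies in $\hat{\mathcal K}$. Apply (L1) in these cones. It shows that the solutions attached to different triples agree on overlaps, and that they agree with any solution on a slab. Comparing with the zero solution of \eqref{trunc}, again by (L1), shows that they vanish on $\mathcal H$. \qed

\subsection{The proof of Corollary \ref{A1}}
(1) We may assume $\Lambda_\omega+\eta<0$ on $\Sigma$. As $\lambda\to\infty$, we have $\Lambda(\lambda\omega)-\lambda\to\Lambda_\omega$ uniformly in $\omega$. So for large $\lambda$, the triples $(\lambda\omega,\lambda+\Lambda_\omega+\eta,\lambda)$ with $\omega\in\Sigma$ form a compact admissible set. Theorem \ref{A} applies once $\lambda D\le\ln(\eps_0/\eps)$. The limits follow from Lemma \ref{ode} and the identities
\[
1+\varrho=(1+f)e^v,\qquad\pa_t\varrho=f'e^v(1+v_s/\sh),\qquad\nabla\varrho=(1+f)e^v\nabla v.
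\]

(2) We have $\Lambda(0)=\sigma+\max\{M,|q|/2\}>0$. Use a triple $(0,\kappa,\lambda')$ with $\Lambda(0)<\kappa<\lambda'<\lambda$.

(3) By compactness, it suffices to show that each point outside $\mathcal V$ satisfies either $|x|>s$, or $\lambda s-p\cdot x<1$ for some admissible triple. So let $|x|\le s$ and $|x+q/\sn|>s+2\sigma/\sn$. Choose a unit vector $\omega$ with $\omega\cdot(x+q/\sn)=|x+q/\sn|$. Then
\[
0\le s-\omega\cdot x<(q\cdot\omega-2\sigma)/\sn .
\]
Hence there is $\lambda>\sn/(q\cdot\omega-2\sigma)>0$ with $\lambda(s-\omega\cdot x)<1$. Moreover, $\lambda>(|q|+2\sigma)/4>\sigma$ and
\[
(\lambda-\sigma)^2-|\lambda\omega-q/2|^2=\lambda(q\cdot\omega-2\sigma)-\sn>0 .
\]
So $\Lambda(\lambda\omega)<\lambda$, and we take $p=\lambda\omega$. \qed

\subsection{The proof of Theorem \ref{B}}
\subsubsection*{Step 1: the Jacobian reaches zero.}
The zero function is controlled on $\Omega_{-1}\subset\{Y<0\}$. Let $T_*$ be the supremum of those $T\le3$ for which a controlled solution exists. By uniqueness, these solutions define one controlled solution $Z$ on $\Omega_{T_*}$. By \eqref{sob}, it extends to a $C^3$ function on the closure.

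Consider the point with $\theta=\frac32$, $Y=1$ and $y=0$. There $\tau<\frac52$ and $\mu_0=-\frac12$. Since $\mu>0$ and $|\mu-\mu_0|\le C\delta$ on $\Omega_{T_*}$, this point is not in $\Omega_{T_*}$. Thus $T_*<3$.

Suppose that $\mu>0$ on the compact set $\overline{\Omega_{T_*}}$. By Lemma \ref{lin}, the equation is then uniformly hyperbolic and the level sets of $\tau$ are uniformly spacelike. The solution is already known near the edges of these level sets, namely for $s\le\frac12$ and for $Y\le0$. So (L2) continues $Z$ to some $\Omega_T$ with $T>T_*$. The continuation keeps its prescribed values for $s\le\frac12$ and for $Y\le0$, by finite speed of propagation. By Proposition \ref{boot} and continuity, it is controlled if $T$ is close to $T_*$. This contradicts the definition of $T_*$. Hence $\mu$ vanishes at a point $(s_*,Y_*,y_*)\in\overline{\Omega_{T_*}}$.

\subsubsection*{Step 2: return to the original variables.}
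Let $\mathcal U_1$ be the image of $\Omega_{T_*}$ in the $(s,x)$ variables, and let $(s_*,x_*)$ be the image of the point just found. Put $\mathcal U=\mathcal H\cup\mathcal U_0\cup\mathcal U_1$. Lemmas \ref{init} and \ref{contact} give a $C^2$ solution on $\mathcal U$. By \eqref{first} and \eqref{sob}, it satisfies $|J|\le C\ell\le\eta$ for small $\ell_0$.

Where $\mu=0$ we have $\theta Z_{YY}=1$. Since $Z_{YY}$ is bounded, $\theta(s_*)\asymp1$. By \eqref{amp}, $s_*>2$ and $\sA(s_*)\asymp1$. That is,
\[
\Lambda_\omega s_*=L+(\nu-2)\ln(1/\ell)+\tfrac{n-1}2\ln(1+s_*)+O(1).
\]
Also $|x_*-(1+s_*)\omega|\le CS\sqrt\ell$. This proves (1).

As $(s,Y,y)$ tends to $(s_*,Y_*,y_*)$ within $\Omega_{T_*}$,
\[
\pa_{|x|}^2v=\sA W_{XX}=\sA Z_{YY}/\mu\to+\infty .
\]
Since $\pa^2_{|x|}\varrho=(1+\varrho)\bigl(\pa_{|x|}^2v+(\pa_{|x|}v)^2\bigr)$, this proves (2).

\subsubsection*{Step 3: uniqueness.}
Take any $C^2$ solution on a slab. By (L1), it equals $f$ on $\mathcal H$. It equals our solution on $\mathcal U_0$, where $\sqrt G\le1+\ell$.

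For $T<T_*$, consider the image of $\Omega_T\cap\{s\ge\frac12\}$. It is bounded by a part of $\mathcal U_0$, a part of $\mathcal H$ and the image of $\{\tau=T\}$. The last surface is spacelike for our solution by Lemmas \ref{contact} and \ref{lin}. It is a future boundary because $\sH(d\tau,ds)=1+O(\delta)>0$. So (L1) gives agreement on $\mathcal U_1$. By (2), the slab cannot contain $(s_*,x_*)$. This proves (3).

The stability statement holds because \S\ref{s4} allowed an added element of $\mathcal X$ of norm at most $\eps\ell^{2\nu}$. \qed

\subsection{The proof of Corollary \ref{B1}}
(1) The hypothesis gives a direction with $\Lambda_\omega>0$. Consider the sums of an element of $C_c^\infty(B_1)^2$ and a positive multiple of $(1-|x|^2)_+^{2n+15}(1,1)$. They are dense in $\mathcal X$ and compressive at $\omega$. Theorem \ref{B} with $\eps=1$ applies to a neighbourhood of each of them.

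(2) Corollary \ref{A1}(2) gives $\liminf s(T_\eps)/L\ge(\sigma+|q|/2)^{-1}$. Theorem \ref{B} gives $\limsup s(T_\eps)/L\le\Lambda_\omega^{-1}$ for each compressive direction $\omega$ with $\Lambda_\omega>0$. Let $\omega\to-q/|q|$, so that $\Lambda_\omega\to\sigma+|q|/2$. By Lemma \ref{ode}, $1+f\asymp e^{hs}$ and $t_m-t\asymp e^{-hs/2}$. The claim follows.

(3) The set $\mathcal V$ is the intersection of two solid forward cones. Their vertices $0$ and $-(2\sigma,q)/\sn$ are spacelike separated. Substituting $x=s\omega$ shows that their boundaries meet exactly where $s\Lambda_\omega=1$. The future of this set lies in $\mathcal V$.

Conversely, start from a point of $\mathcal V$ and decrease $s$ until the boundary of one cone is reached. Then follow a generator of that cone towards its vertex. This path must meet the boundary of the other cone, so the point lies in the future of the intersection. The last assertion is Theorem \ref{B}(1). \qed

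\appendix
\section{Local theory}\label{app}
We use the following classical facts; see \cite[\S\S6.3--6.4]{H} and \cite[Ch.~16]{T}.

\begin{enumerate}
\item[(L1)] Let $v_1,v_2$ be $C^2$ solutions of \eqref{veq}, or of \eqref{trunc}, on a compact region. Suppose the region is bounded by a slice $\{s=\mathrm{const}\}$ and by a piecewise $C^1$ future boundary that is spacelike or null for the principal part evaluated at $v_1$. If the Cauchy data agree on the slice, then $v_1=v_2$. Portions of the boundary near which $v_1=v_2$ is already known may be of any type. This is the energy inequality for $v_1-v_2$.

\item[(L2)] Consider a smooth scalar equation $\mathcal F(\cdot,u,\pa u,\pa^2u)=0$ in $n+1$ variables, with a smooth time function $\tau$. Suppose that $\pa\mathcal F/\pa u_{ij}$ is Lorentzian at the data and that the initial level set of $\tau$ is spacelike. For data in $H^{l+1}\times H^l$ with $l>\frac n2+2$, there is a unique local solution with $\pa_\tau^iu\in C^0H^{l+1-i}$, and it has finite speed of propagation. It continues in the same class as long as its $C^3$ norm stays bounded, the equation stays uniformly hyperbolic and the level sets stay uniformly spacelike. The same holds in lens-shaped regions. For quasilinear equations, $l>\frac n2+1$ and a $C^2$ bound suffice.
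\end{enumerate}

\end{document}
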